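# Improved error exponents and converses for asynchronous multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the main theorem of Csiszár, Farkas and Kói on frame-asynchronous multiple access. Our exponent is achieved in their model by one code for all channels and delays, and it is never smaller than theirs. With a universal decoder and given input distributions, it is strictly larger at some high rates for almost every channel. On an explicit channel it beats their optimized unknown-delay bound by an unbounded factor. With maximum-likelihood decoding on positive channels, it is strictly larger at low rates and optimal at rate zero. We also show that, near a nondegenerate sum-rate face, controlled asynchronism has reliability of order Δ in the gap Δ to capacity, whereas synchronous codes have reliability O(Δ²).

## 1. Setting and previous results

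Logarithms are to base 2. The channel $W(z|x,y)$ has finite alphabets. It is *positive* if all its entries are positive.

**The model of [1].** Sender $i$ has $M_i=2^{nR_i}$ data words of length $n$ and one sync word, which is inserted after every $K-1$ data words ($K\ge2$). Its *effective rate* is $(1-1/K)R_i$. A code has *constant composition* if all words of each sender have the same type. We drop the convention, called inessential in [1], that the words be distinct.

A delay is a pair $\theta=(l,d)$ with $1\le l\le K$ and $0\le d<n$. The receiver knows it. The decoding window has length $Kn$ and consists of *segments* $k=1,\dots,2K$, of length $n-d$ for odd $k$ and $d$ for even $k$.

*Slot* $s\in\{0,\dots,2K\}$ consists of segments $s$ and $s+1$; slots $0$ and $2K$ extend beyond the window. Odd slots carry words of sender 1 and even slots carry words of sender 2. Slots $0$, $2l-1$ and $2K$ carry sync words and have rate $r_s=0$. The other slots carry independent uniform messages and have $r_s=R_1$ or $R_2$. We write $P_e$ for the probability of any error in the window. As in [1], exponents are normalized by $n$.

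A *chain* $\Gamma$ is a nonempty interval of data slots; these are the irreducible error patterns of [1]. Put $r(\Gamma)=\sum_{s\in\Gamma}r_s$. A segment covered by $\Gamma$ has *class* $1$, $2$ or $12$, according to which senders have a slot of $\Gamma$ covering it. Let $n\beta_i$ be the total length of the segments of class $i$.

Let $P_e(\Gamma)$ be the probability that $\Gamma$ is a maximal interval of wrongly decoded slots. Then $P_e\le\sum_\Gamma P_e(\Gamma)$, and there are at most $2K^2$ chains.

**The best previous bound.** Write
$$I^1=I(X;YZ),\qquad I^2=I(Y;XZ),\qquad I^{12}=H(X)+H(Y)-H(XY|Z).$$
For input distributions $P,Q$, let $\Pi=P\times Q\times W$ and $I_i=I^i_\Pi$. Define
$$E_{\rm CFK}(\Gamma)=\min_{V_1,V_2,V_{12}}\Big\{\sum_i\beta_iD(V_i\|\Pi)+\Big|\sum_i\beta_iI^i_{V_i}-r(\Gamma)\Big|^+\Big\},\tag{1}$$
where each $V_i$ has $X$-marginal $P$ and $Y$-marginal $Q$. Each $I^i_V$ is convex on this set of distributions.

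Theorem 5 of [1] gives a constant composition code, independent of $W$ and $\theta$, and a decoder independent of $W$, such that
$$P_e(\Gamma)\le2^{-n(E_{\rm CFK}(\Gamma)-O(n^{-1/5}\log n))}.$$
Corollary 1 of [1] optimizes the resulting bound over $P,Q$, both for the worst delay and for a delay chosen by the senders (*controlled asynchronism*). Theorem 7 of [1] shows numerically, for one channel, that controlled asynchronism can beat all synchronous codes. The authors expect this to hold for most channels.

Farkas [2] later applied the same exponent to trellis codes. I know of no better asynchronous exponent and of no asynchronous converse for the exponent. For synchronous channels, time sharing was used by Liu and Hughes [3], expurgation by Nazari, Anastasopoulos and Pradhan [4], and linear codes by Haim, Kochman and Erez [5].

Low-rate improvements, and time sharing with a known delay, are suggested in [1] but not carried out. Time sharing is regarded there as unavailable when the delay is unknown. We show that it remains useful if each sender follows its own schedule, in the spirit of the protocol sequences of Massey and Mathys [6].

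## 2. New results

### The exponent

A *profile* for sender 1 is a sequence $(P_1,\dots,P_n)$ of input distributions, one for each position in a word. Sender 2 has a profile $(Q_1,\dots,Q_n)$. Given $\theta$, each position of the window has a *state* $\omega=(k,P_\omega,Q_\omega)$, consisting of its segment and the two profile entries in force there. Let $n\pi_\omega$ be the number of positions in state $\omega$.

The *universal decoder* maximizes $\sum_\omega\pi_\omega I^{12}$, where $I^{12}$ is evaluated at the empirical distribution of the candidate inputs and the output in state $\omega$. For constant profiles this is the decoder of [1].

Fix a chain $\Gamma$ and consider only states in its segments. We use two sets of *rows*:

- The true rows $T$ are the slots of $\Gamma$ and its two neighbouring slots.
- The false rows $F$ are second copies of the slots of $\Gamma$.

A row is present in the segments of its slot and has the rate of that slot. Put $r(J)=\sum_{j\in J}r_j$.

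A *configuration* $V$ assigns to each state a joint distribution $V_\omega$ of an output $Z$ and the letters of the rows present. Call the true letters $X,Y$ and the false letters $\hat X,\hat Y$. Set $\hat X=X$, or $\hat Y=Y$, where the corresponding false row is absent.

For a set $J$ of rows, possibly together with $Z$, let
$$H(J)=\sum_\omega\pi_\omega H_{V_\omega}(\text{letters of }J\text{ present in }\omega),\qquad I(J)=\sum_{j\in J}H(j)-H(J).$$
Conditional entropies are the usual differences. Define
$$\ell=-\sum_\omega\pi_\omega\mathbb E\log W(Z|X,Y),\qquad f=\ell-H(Z|T)+I(T),$$
$$m=\sum_{j\in\Gamma}H(j)-H(\Gamma\mid T\setminus\Gamma,Z),\qquad \hat m=\sum_{j\in F}H(j)-H(F\mid T\setminus\Gamma,Z),$$
$$c=H(F\mid T\setminus\Gamma,Z)-H(F\mid T,Z)\ \ge 0.$$
Thus $m=\sum_\omega\pi_\omega I^{i(\omega)}_{V_\omega}$, where $i(\omega)$ is the class of the segment. Adding the definitions gives
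$$f+\hat m+c=\ell+I(T\cup F)-H(Z|T,F).\tag{2}$$

Call $V$ *$\delta$-admissible* if every row has marginal $P_\omega$ or $Q_\omega$ in each state, according to its sender, and
$$I(J)\le r(J)-\max_{j\in J}r_j+\delta\qquad\text{for all nonempty }J\subseteq T\cup F.\tag{3}$$
With these marginals, $f=\sum_\omega\pi_\omega D(V_\omega^{XYZ}\|P_\omega\times Q_\omega\times W)$.

For input pairs $a,a'$, let $b(a,a')=-\log\sum_z\sqrt{W(z|a)W(z|a')}$, and let $b_{\max}$ be its maximum. Minimizing over $\delta$-admissible $V$, define
$$E_U^\delta(\Gamma)=\min\Phi(V),\qquad \Phi(V)=f+\big|\max(m,\hat m)+c-r(\Gamma)\big|^+,$$
$$E_B^\delta(\Gamma)=\min\Big\{\sum_\omega\pi_\omega\mathbb E\,b(XY,\hat X\hat Y)+I(T\cup F)-r(\Gamma)\Big\}.$$

**Theorem 1 (main theorem).** Fix $K$, an integer $N$ and the alphabets. There is a constant $A$ such that the following holds with $\gamma_n=An^{-1/2}(\log n)^{3/2}$. For all $n\ge2$, all $M_1,M_2$, and all profiles taking at most $N$ values each, there is a constant composition code such that, for every $W$, $\theta$ and $\Gamma$:

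1. The universal decoder satisfies
$$-\tfrac1n\log P_e(\Gamma)\ge E_U^{\gamma_n}(\Gamma)-\gamma_n.$$
2. The maximum-likelihood (ML) decoder satisfies the same bound. If $b_{\max}<\infty$, it also satisfies
$$-\tfrac1n\log P_e(\Gamma)\ge E_B^{\gamma_n}(\Gamma)-(1+b_{\max})\gamma_n.$$

For constant profiles $P,Q$, we have $E_U^\delta(\Gamma)\ge E_{\rm CFK}(\Gamma)$ for every $\delta\ge0$. If moreover $P,Q$ are $n$-types, the words can be taken to have these types.

Theorem 1 thus contains the error bound of [1], with a smaller remainder. The next two theorems show that the exponent itself improves.

### Strict improvement

**Theorem 2 (high rates, unknown delay, universal decoder).** Fix $K\ge2$.

(a) Let all alphabets have at least two letters, and let $P,Q$ have full support. For almost every $W$, we have $I_\Pi(Y;Z)>0$ and the following holds. Fix $R_2<I_\Pi(Y;Z)$. For every $R_1<I_1$ sufficiently close to $I_1$, Theorem 1 gives codes, with types tending to $P,Q$, whose worst-delay exponent strictly exceeds the exponent of [1] for $P,Q$ at every delay.

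(b) There are a channel and positive rates $R_1^*,R_2^*$ with the following property. At rates $R_i^*-\Delta$, as $\Delta\downarrow0$, the worst-delay exponent of [1], *maximized over all $P,Q$*, is $O(\Delta^2)$. Theorem 1 gives a worst-delay exponent of at least $\Delta$.

For independent $X,X'\sim P$ and $Y,Y'\sim Q$, put
$$B_1=\mathbb E\,b(XY,X'Y),\qquad B_2=\mathbb E\,b(XY,XY'),\qquad B_{12}=\mathbb E\,b(XY,X'Y').$$
For general profiles, put $B(\Gamma)=\sum_\omega\pi_\omega B_{i(\omega)}(P_\omega,Q_\omega)$.

**Theorem 3 (low rates).** Let $W$ be positive, fix $K$, and use constant profiles with $B_1,B_2>0$. There is $\eta>0$ such that, for all sufficiently small $R_1,R_2,\delta$ and all $\theta,\Gamma$,
$$E_B^\delta(\Gamma)\ge E_{\rm CFK}(\Gamma)\big|_{R_1=R_2=0}+\eta .$$
Consequently, for every positive channel that depends on both inputs, ML decoding strictly improves both optimized bounds of [1, Corollary 1] at all sufficiently small rates.

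### Converses

**Theorem 4 (optimality at rate zero).** Let $W$ be positive and $K\ge6$, and let $\Theta_n$ be any nonempty sets of delays. Put
$$e_n=-\frac1n\log\min_{\text{codes, decoders}}\ \max_{\theta\in\Theta_n}P_e,\qquad B_n^*=\max_{\text{profiles}}\ \min_{\theta\in\Theta_n}\ \min_\Gamma B(\Gamma).$$
If $M_1,M_2\to\infty$ and $R_1,R_2\to0$, then $e_n-B_n^*\to0$, and the codes of Theorem 1 approach this optimum. If the senders choose the delay, the optimal exponent tends to
$$\max\big\{\min(b_1,b_2):(b_1,b_2)\in\operatorname{conv}\{(B_1(P,Q),B_2(P,Q))\}_{P,Q}\big\}.\tag{4}$$

Let $E_{\rm sync}(R)$ be the reliability function of synchronous block codes at the rate pair $R$. Let $E_{\rm ctrl}(R)$ be the supremum over $K$ of the best exponent with a chosen delay and *effective* rate pair $R$.

**Theorem 5 (unbounded gain from asynchronism).** Suppose that:

- some output $z_0$ has positive probability under every input pair;
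- the sum capacity $C=\max_{P,Q}I_{12}$ is attained by $P,Q$ with $I_1+I_2>C$.

Let $R_1^*+R_2^*=C$ with $R_i^*<I_i$. Then, as $\Delta\downarrow0$,
$$E_{\rm sync}((1-\Delta)R^*)=O(\Delta^2),\qquad E_{\rm ctrl}((1-\Delta)R^*)=\Theta(\Delta).$$
If $|\mathcal X|,|\mathcal Y|\ge2$ are fixed and the distributions $W(\cdot|x,y)$ are independent and uniform on the simplex, the hypotheses hold with probability tending to 1 as $|\mathcal Z|\to\infty$.

This confirms, in the stated sense, the expectation of [1] about most channels. The lower bound uses $K$ of order $1/\Delta$.

Finally, no theorem can improve (1) for all channels at all rates.

**Proposition 6.** Let $Z=X+Y+\zeta$ in a finite abelian group $G$, with independent noise $\zeta$ of full support. Let $E_r$, $E_{sp}$ and $R_{cr}$ be the random coding exponent, sphere-packing exponent and critical rate of the single-user channel with this noise. Fix $K$, $l$ and positive rates, let $d/n$ converge, and put $\lambda=\lim\sum_i\beta_i$. The optimal exponent lies between
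$$\min_\Gamma\lambda E_r(r(\Gamma)/\lambda)\qquad\text{and}\qquad\min_\Gamma\lambda E_{sp}(r(\Gamma)/\lambda).$$
The first is achieved by (1), and the two coincide whenever the first is below $E_r(R_{cr})$.

## 3. Proof of Theorem 1

In this section, implied constants and the polynomials $p,p',p''$ in $n$ depend only on $K$, $N$ and the alphabet sizes.

### Step 1. The ensemble

Draw the letters of a word independently according to its sender's profile. For each $d$, the states partition the positions of the word into at most $2N^2$ sets. Call the word *balanced* if, for every $d$, each letter count in each of these sets is within $A_0\sqrt{n\log n}$ of its mean.

For sender 1, a most likely type has probability at least $(n+1)^{-|\mathcal X|}$, and similarly for sender 2. If the profile is constant and equal to an $n$-type, that type is a most likely one. By Hoeffding's inequality, for large $A_0$ the probability of being unbalanced is at most half this lower bound.

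Draw $2M_i$ data words and one sync word for sender $i$, independently, each conditioned on being balanced and having the chosen type. The law of each word is at most a polynomial times the product law.

### Step 2. Packing and expurgation

Fix $\theta$, $\Gamma$ and $J\subseteq T\cup F$. An *assignment* on $J$ gives a message to each data row of $J$, with different messages for two rows in the same slot. Sync rows carry their sync word. The *type* of the assignment lists the joint empirical distributions of its rows in the states. For such a type, put $g(J)=r(J)-I(J)$, with $g(\emptyset)=0$.

**Lemma 7.** There is a constant composition code of balanced words, with $M_i$ data words for sender $i$, such that for all $\theta,\Gamma$ and nonempty $J$:

1. At most $p'2^{ng(J)}$ assignments on $J$ have any given type.
2. Every type that occurs satisfies (3) with $\delta=O(n^{-1}\log n)$.

*Proof.* We handle repeated messages by the induction of [1, Appendix A]. Call a row a *repeat* if an earlier row of $J$, of the same sender, has the same message. The set $T$ contains at most one sync slot of each sender, because a chain cannot cross slot $2l-1$.

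Fix an assignment whose set of repeats is $J_1$, and put $J_0=J\setminus J_1$. Under the product law, reveal the words of the rows segment by segment in time order, including their parts outside the segments of $\Gamma$. On reaching a segment, the letters of the rows of $J_1$ are already known, since their words appeared in completed earlier slots. The letters of the rows of $J_0$ are fresh and independent.

In a state with $n_\omega$ positions, at most $2^{n_\omega H_\omega(J_0|J_1)}$ choices of the fresh letters give a prescribed joint type. Here $H_\omega$ denotes entropy under that type. Each choice has probability at most $2^{-n_\omega\sum_{j\in J_0}H_\omega(j)}$. Multiplying over states, the prescribed type has probability at most $2^{-n(I(J)-I(J_1))}$. The conditioning in Step 1 costs a polynomial factor.

There are $O(2^{nr(J_0)})$ assignments with repeat set $J_1$. There are polynomially many choices of $(\theta,\Gamma,J,J_1,\text{type})$. By Markov's inequality, some realization therefore satisfies, for all these choices,
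$$\#\{\text{assignments of the given type with repeat set }J_1\}\le p\,2^{n(g(J)-g(J_1))}.\tag{5}$$

Every type that occurs satisfies $2^{ng(J)}\ge p^{-|J|}$. This follows by induction on $|J|$: the left side of (5) is at least 1 for some $J_1\subsetneq J$, and the restricted type on $J_1$ also occurs. Apply this inequality to $J_1$ in each nonzero instance of (5), and sum over $J_1$. This gives assertion 1.

Let $p''$ exceed the number of tuples $(\theta,\Gamma,J,\text{type})$. Call such a tuple *bad* if
$$p'p''\,2^{ng(J)}<2^{n\max_{j\in J}r_j}.$$
If the maximum rate is zero, assertion 1 shows that a bad tuple has no assignments. Otherwise choose a row of maximum rate, belonging to sender $i$, say. The tuple has fewer than $M_i/p''$ assignments. For each of them, delete the word in the chosen row.

In total, sender $i$ loses fewer than $M_i$ words. Keep $M_i$ of the remaining ones. Assertion 1 persists, and no bad tuple occurs, which gives assertion 2. ∎

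### Step 3. Error probabilities

Both decoders maximize a sum over segments. Suppose $\Gamma$ is a maximal interval of wrong slots. Correcting the decoder's output on $\Gamma$ changes only the segments of $\Gamma$, and makes the inputs there equal to the true ones. Hence some assignment to $F$ scores at least as well as the truth on those segments.

Fix an empirical configuration $V$ of $(T,F,Z)$ with $\ell<\infty$. We bound in two ways the probability that the true words, the output and some false assignment produce $V$.

First, by Lemma 7 the true rows have the required type with probability at most $p'2^{-nI(T)}$. Given them, the output has the required conditional type with probability at most $2^{-n(\ell-H(Z|T))}$. This gives the bound $p'2^{-nf}$.

Second, sum over all assignments on $T\cup F$ of the required type. By (2), this gives the bound
$$2^{-nr(T)}\,p'2^{ng(T\cup F)}\,2^{-n(\ell-H(Z|T,F))}=p'2^{-n(f+\hat m+c-r(\Gamma))}.$$

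The probability is therefore at most $p'2^{-n\Psi(V)}$, where
$$\Psi(V)=f+|\hat m+c-r(\Gamma)|^+.$$

For the universal decoder, the false score minus the true score is $\hat m-m$. So $\hat m\ge m$, and $\Psi(V)=\Phi(V)$.

For the ML decoder, the same identity holds if $\hat m\ge m$. If $\hat m<m$, we use the exchange argument of Csiszár and Körner [7]. Let $V'$ arise from $V$ by exchanging the true and false rows on $\Gamma$. This exchanges $m$ and $\hat m$, and preserves $c$ and (3). The ML rule gives $\ell'\le\ell$. By (2), $f+\hat m+c\ge f'+m+c$. Therefore
$$\Psi(V)\ge f'+(m-\hat m)+|\hat m+c-r(\Gamma)|^+\ge f'+|m+c-r(\Gamma)|^+=\Phi(V').$$

Thus, for both decoders, $P_e(\Gamma)$ is at most a polynomial times $2^{-n\min\Phi}$. The minimum is over empirical configurations of the code and their exchanges.

For ML we may instead apply the Bhattacharyya bound to each pair of true and false assignments. By Lemma 7, the assignments of a given type contribute at most
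$$p'\,2^{-n\left(\sum_\omega\pi_\omega\mathbb E b+I(T\cup F)-r(\Gamma)\right)}.$$

### Step 4. Correcting the marginals

It remains to replace each of these configurations by an admissible one, uniformly in $W$.

Fix a state and put $\mu=\pi_\omega V_\omega$. Let $\mu_j$ be the marginal of row $j$, and let $\nu_j$ be its target, $\pi_\omega P_\omega$ or $\pi_\omega Q_\omega$. Since the words are balanced, $\|\mu_j-\nu_j\|_1=O(\varepsilon)$, where $\varepsilon=\sqrt{(\log n)/n}$.

Multiply $\mu$ pointwise by $\prod_j\min\{1,\nu_j(a_j)/\mu_j(a_j)\}$, where $a_j$ is the letter in row $j$. The resulting measure $\mu^\circ$ has marginals $\mu_j^\circ\le\nu_j$. The lost mass $\sigma$ is at most $\sum_j\|\mu_j-\nu_j\|_1=O(\varepsilon)$.

Each deficit $\nu_j-\mu_j^\circ$ has mass $\sigma$. If $\sigma>0$, add the measure
$$\sigma\bigotimes_j\frac{\nu_j-\mu_j^\circ}{\sigma},$$
with $Z$ drawn from $W(\cdot|X,Y)$. The marginals are now exact, and the measure has moved by at most $2\sigma$ in $\ell_1$.

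Removing mass cannot increase $\ell$, and the added mass increases it by at most $\sigma\log|\mathcal Z|$. By the modulus of continuity of $t\log t$, every entropy changes by $O(\varepsilon\log n)$. Hence $\Phi$ increases by at most $O(\varepsilon\log n)$, and (3) holds with $\delta=O(\varepsilon\log n)$. The objective defining $E_B$ increases by at most $O(\varepsilon\log n+\varepsilon b_{\max})$. Taking $A$ large proves both assertions.

Finally,
$$\Phi(V)\ge f+|m-r(\Gamma)|^+.\tag{6}$$
For constant profiles, average the distributions $V_\omega^{XYZ}$ within each class. By convexity, the right side of (6) is at least (1). ∎

## 4. Proof of Theorem 2

We first record an estimate. The convex function $I^i_V$ has a subgradient at $\Pi$, because $\Pi$ is in the relative interior of the polytope of distributions $V\ll\Pi$ with marginals $P,Q$. So $I_V^i\ge I_i-L\|V-\Pi\|_1$ there, for some $L$. By Pinsker's inequality, there is $c_0>0$ such that
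$$D(V\|\Pi)+\rho I^i_V\ge\rho I_i-c_0\rho^2\qquad(\rho\ge0).$$
Since $|t|^+\ge\rho t$ for $\rho\in[0,1]$, expression (1), with any nonnegative weights $\beta_i$, is at least
$$\rho\Big(\sum_i\beta_i(I_i-c_0\rho)-r(\Gamma)\Big),\qquad 0\le\rho\le1.\tag{7}$$

### Part (a)

Call a matrix *additive* if it has the form $u(x)+v(y)$. Assume that $W$ is positive, that $I_\Pi(Y;Z)>0$, and that the matrix
$$D\big(W(\cdot|x,y)\,\|\,\Pi(\cdot|y)\big)\tag{8}$$
is not additive. In particular, $I_1>0$.

These assumptions hold for almost every $W$. The quantities involved are real-analytic on the connected set of positive channels, so one example of each property suffices. This is clear for $I_\Pi(Y;Z)>0$. For (8), let all output distributions equal $w$, except $W(\cdot|x_0,y_0)=w'$. Then (8) is additive only if $(P(x_0),1-P(x_0))$ achieves the capacity of the binary-input channel $(w',w)$. We can choose $w,w'$ so that it does not.

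Sender 1 uses the constant profile $P$. Sender 2 uses point masses in its first $\lfloor\eta n\rfloor$ positions, with letter frequencies tending to $Q$. Call these positions *marked*. Elsewhere it uses $Q$. Balanced words then have types tending to $P,Q$.

*Chains containing a slot of sender 2.* For $R_1\le I_1$,
$$\sum_i\beta_iI_i-r(\Gamma)\ge(\beta_2+\beta_{12})\big(I_\Pi(Y;Z)-R_2\big)\ge I_\Pi(Y;Z)-R_2>0.$$
In (6), discard the marked states. Their contributions to $f$ and $m$ are nonnegative, and their total weight is at most $K\eta$. For a small fixed $\eta$, (7) gives a positive lower bound on the exponent, uniform in $\theta$ and in $R_1\le I_1$.

*Chains consisting of one slot of sender 1.* Let $E_1$ be the value of (1) for such a chain. It does not depend on the delay, and it bounds the exponent of [1] from above. Also $0<E_1\le I_1-R_1$. So the chains of the previous paragraph have exponent larger than $E_1$ when $R_1$ is close to $I_1$.

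A slot of sender 1 meets each position of sender 2's profile exactly once. Average the unmarked and the marked states separately in (6). In the limit, the exponent is at least the minimum of
$$(1-\eta)D(V\|\Pi)+\eta D(V'\|\Pi)+\big|(1-\eta)I^1_V+\eta I^1_{V'}-R_1\big|^+,$$
where $V$ has marginals $P,Q$ and $V'$ has $XY$-marginal $P\times Q$. By strict convexity of divergence, this minimum exceeds $E_1$ unless the unique minimizer $V^*$ defining $E_1$ has $XY$-marginal $P\times Q$.

Suppose this happens along a sequence $R_1\uparrow I_1$. Then $V^*\to\Pi$, so $V^*$ is eventually positive. By the minimax theorem, $V^*$ minimizes $D(V\|\Pi)+\rho I_V^1$ for some $\rho\in(0,1]$.

Moreover $\rho\to0$. Otherwise $\Pi$ would minimize this function for some positive $\rho$. It would then be a stationary point of the convex function $I^1_V$, whose minimum is $0$, contradicting $I_1>0$.

The Lagrange conditions are
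$$(1+\rho)\log V^*(x,y,z)=\log W(z|x,y)+\rho\log V^*(y,z)+u(x)+v(y).$$
Solve for $V^*(x,y,z)$, sum over $z$, and use $V^*(x,y)=P(x)Q(y)$. It follows that the matrix
$$-\frac{1+\rho}{\rho}\log\sum_zW(z|x,y)^{1/(1+\rho)}\,V^*(z|y)^{\rho/(1+\rho)}$$
is additive. These Rényi divergences converge to (8), which is a contradiction. ∎

### Part (b)

Let $\mathcal X=\mathbb Z_3\times\{0,1,*\}$, $\mathcal Y=\mathbb Z_3$ and $\mathcal Z=\mathbb Z_3\times\{0,1\}$. On input $x=(s,t)$ and $y$, the output is
$$Z=\begin{cases}(s+\mathbf 1\{y\ne0\},\ t),&t\in\{0,1\},\\ (s+y,\ \text{a fair coin}),&t=*.\end{cases}$$
Let $h_2$ be the binary entropy, and put
$$R_2^*=\max_q\{h_2(q)+q/2\}=\log(1+\sqrt2),\qquad R_1^*=\log6-\tfrac12-R_2^*>0 .$$
The unique maximizer is $q^*=2-\sqrt2$.

*The new bound.* Sender 1 alternates between the uniform distribution on $\mathbb Z_3\times\{0,1\}$ (mode $u=0$) and the uniform distribution on $\mathbb Z_3\times\{*\}$ (mode $u=1$). Sender 2 always uses $(1-q^*,q^*/2,q^*/2)$.

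Take an admissible $V$ with $f<\infty$. In a state of mode $u$, the pair $(Y,Z)$ determines $X$. Hence
$$I^{12}\ge I^1=H(X)=\log6-u.$$
The pair $(X,Z)$ determines $\mathbf 1\{Y\neq0\}$ in mode 0, and determines $Y$ in mode 1. Hence $I^2\ge h_2(q^*)+uq^*$.

Whatever the delay, each segment contains the two modes equally often, up to one position. Therefore
$$m\ge(\beta_1+\beta_{12})(R_1^*+R_2^*)+\beta_2R_2^*-O(1/n).$$
Since $\sum_i\beta_i\ge1$, we get $m-r(\Gamma)\ge\Delta-O(1/n)$. Now apply (6).

*The old bound.* Take any $P,Q$ for which the worst-delay exponent of [1] is positive. Put
$$p=P(t=*),\qquad q=Q(Y\ne0),\qquad \chi=H(Y\mid Y\ne0)\le1.$$
At $d=0$, positivity requires
$$R_1+R_2<I_{12}\le\log6-p,\qquad R_2<I_2=h_2(q)+pq\chi.$$
Thus $p<\frac12+2\Delta$ and $h_2(q)+pq>R_2^*-\Delta$. These inequalities force $(p,q)\to(\frac12,q^*)$ as $\Delta\to0$, uniformly over such $P,Q$.

Define $V$ as follows. Keep the marginals of the indicators of $\{t=*\}$ and $\{Y\ne0\}$, but lower the probability that both occur to $pq-3\Delta$. Keep the conditional law of $(X,Y,Z)$ given these indicators as under $\Pi$.

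Then $V$ has marginals $P,Q$. Also $D(V\|\Pi)=O(\Delta^2)$, since it is the divergence between two $2\times2$ tables that differ by $O(\Delta)$ and have entries bounded away from zero. Finally,
$$I_V^2=h_2(q)+\chi(pq-3\Delta)\le h_2(q)+q/2-\Delta\le R_2 .$$
So (1) is $O(\Delta^2)$ for a single slot of sender 2. ∎

## 5. Low rates

Put $\bar R=\max(R_1,R_2)$. For a $\delta$-admissible $V$, we have $I(T\cup F)\le4K\bar R+\delta$. This quantity is the $\pi$-weighted divergence of the law of the rows from the product law. Since $\sum_\omega\pi_\omega\le K$, the Pinsker and Cauchy–Schwarz inequalities give
$$E_B^\delta(\Gamma)\ge B(\Gamma)-b_{\max}\sqrt{K(4K\bar R+\delta)}-2K\bar R.\tag{9}$$

### Proof of Theorem 3

At zero rates, (1) equals $\sum_i\beta_iG_i$, where $G_i=\min_V\{D(V\|\Pi)+I_V^i\}$.

Consider one state of class $i$ and weight 1. Draw $(X,Y)\sim P\times Q$. With probability $\varepsilon$ let the false letters copy the true ones, and otherwise draw them independently. Then draw $Z$ from
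$$\widetilde W(z|a,\hat a)=2^{b(a,\hat a)}\sqrt{W(z|a)W(z|\hat a)},\qquad a=(X,Y),\quad \hat a=(\hat X,\hat Y).\tag{10}$$
This law is symmetric under exchanging true and false letters. Hence $m=\hat m$ and
$$\ell-H(Z|T,F)=\mathbb E b=(1-\varepsilon)B_i.$$
Also $I(T\cup F)=O(\varepsilon^2)$. By (2),
$$G_i\le f+\hat m+c=(1-\varepsilon)B_i+O(\varepsilon^2).$$
So $G_i\le B_i$, with strict inequality when $B_i>0$.

Positivity of $B_1$ implies positivity of $B_{12}$. As $\sum_i\beta_i\ge1$, inequality (9) proves the first claim with $\eta=\frac12\min_i(B_i-G_i)$.

For either optimized bound of [1], choose its optimal parameters at zero rates. They exist by the continuity proved in [1, Theorem 5]. The optimal value is positive when $W$ depends on both inputs, so these parameters have $B_i\ge G_i>0$ for $i=1,2$. Since the bounds of [1] are nonincreasing in the rates, the second claim follows from the first. ∎

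### Proof of Theorem 4

*Achievability.* Round optimal profiles to a fixed finite $\varepsilon$-net of each simplex. This changes every $B(\Gamma)$ by $O(\varepsilon)$. Apply Theorem 1 and (9), and then let $\varepsilon\to0$.

*Converse.* The single-user analogue is the zero-rate theorem of Shannon, Gallager and Berlekamp [8]. We extract subcodes by conditioning on a few coordinates. This device is known as pinning or correlation rounding [9] and is related to wringing [10].

Take any code and fix an integer $h$. Let $(X_1,\dots,X_n)$ be a uniform data word of sender 1. Let $t_0,\dots,t_h$ be independent uniform indices. By the chain rule,
$$\sum_{j=0}^{h-1}\mathbb E_t\, I(X_{t_0};X_{t_{j+1}}\mid X_{t_1},\dots,X_{t_j})\le\log|\mathcal X|.$$
So some set $S$ of fewer than $h$ indices satisfies
$$n^{-2}\sum_{t,t'}I(X_t;X_{t'}|X_S)\le h^{-1}\log|\mathcal X|.$$
By Markov's inequality, some value of $X_S$, of probability at least $\frac12|\mathcal X|^{-h}$, defines a subcode on which
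$$n^{-2}\sum_{t,t'}I(X_t;X_{t'})\le 2h^{-1}\log|\mathcal X|.\tag{11}$$
Let $P_t$ be the law of $X_t$ on this subcode. Construct a subcode and a profile for sender 2 in the same way. These profiles do not depend on the delay. Hence some $\theta\in\Theta_n$ and some $\Gamma$ satisfy $B(\Gamma)\le B_n^*$.

For a fixed delay, $B(\Gamma)$ depends only on the length of $\Gamma$ and the parity of its first slot. Extending $\Gamma$ by two slots cannot decrease it. Since $K\ge6$, there are six consecutive data slots. We may therefore assume that $|\Gamma|\le2$ and that both neighbours of $\Gamma$ are data slots.

Consider the following experiment. Draw the messages of the rows in $T\cup F$ independently and uniformly from the subcodes. Draw all other messages as usual. Generate the output by (10) on the segments of $\Gamma$, and by $W$ elsewhere. Put
$$\Lambda=\sum_\tau\log\frac{\widetilde W(Z_\tau|a_\tau,\hat a_\tau)}{W(Z_\tau|a_\tau)},$$
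summed over the positions in the segments of $\Gamma$. Symmetry between true and false rows gives $\mathbb E\Lambda=nB(\Gamma)$.

The summands are bounded, the rows are independent, and the outputs are conditionally independent. Consider two distinct positions. For each row present at both, take the total variation distance between the joint law of its two letters and the product of their marginals. The covariance of the two summands is at most a constant times the sum of these distances. By (11) and Pinsker's inequality,
$$\operatorname{Var}\Lambda=O(n+n^2h^{-1/2}).$$
Given $\varepsilon>0$, choose $h$ so that, for large $n$, we have $\Lambda\le n(B_n^*+\varepsilon)$ with probability at least $0.9$.

The subcode sizes tend to infinity, so the true and false message tuples differ with probability $1-o(1)$. By symmetry, any decoder then misses the true tuple with probability at least $\frac12-o(1)$. Thus, for large $n$, an error and the bound on $\Lambda$ occur together with probability at least $\frac13$.

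Change the output law back to $W$. Conditionally on the messages in $T$ lying in the subcodes, the error probability is at least $\frac13\,2^{-n(B_n^*+\varepsilon)}$. This conditioning event has probability bounded below independently of $n$ and of the code. Hence $e_n\le B_n^*+\varepsilon+o(1)$.

*Formula (4).* Apply the result to arbitrary sequences of singletons $\Theta_n$. For a given delay, the positions of the two profiles are matched by a cyclic shift. The values of $B$ on the two kinds of one-slot chain therefore form a point $(b_1,b_2)$ of the convex hull in (4). This gives the upper bound.

For the lower bound, take $d=\lfloor n/2\rfloor$. Realize an optimal finite mixture of pairs $(P,Q)$ on the odd segments, and again on the even segments. A two-slot chain then has $B(\Gamma)\ge(b_1+b_2)/2-o(1)$, from its two end segments alone. Longer chains do not lower the minimum. ∎

## 6. Rates near capacity

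### Proof of Theorem 5

*Synchronous converse.* We use a change of channel, as in Haroutunian [11]. We also use the strong converse of Dueck and Ahlswede [10]: if the sum rate of synchronous codes exceeds the sum capacity by a fixed amount, their average error probability tends to 1.

Put $W_\varepsilon=(1-\varepsilon)W+\varepsilon\delta_{z_0}$. Mutual information is convex in the channel, so the sum capacity of $W_\varepsilon$ is at most $(1-\varepsilon)C$. Bounding divergence by $\chi^2$ gives
$$D\big(W_\varepsilon(\cdot|x,y)\,\|\,W(\cdot|x,y)\big)\le\kappa\varepsilon^2,\qquad \kappa=\frac{\log e}{\min_{x,y}W(z_0|x,y)}.$$
For a code of length $n'$, data processing applied to the error event gives
$$P_e(W_\varepsilon)\log\frac1{P_e(W)}\le n'\kappa\varepsilon^2+1.$$
Let $\varepsilon$ decrease to any $t\in(0,1)$. We conclude:

(∗) Synchronous codes of sum rate at least $(1-t)C$ have exponent at most $\kappa t^2$.

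*Asynchronous converse.* Let $\Delta<\frac12$ and $h=\lceil1/\Delta\rceil$. If $K\le2h$, regard the whole window as a synchronous code of length $Kn$. By (∗), the exponent is at most $2h\kappa\Delta^2$.

If $K>2h$, there is a chain with $h$ slots of each sender. Reveal all other messages to the receiver. For each value of those messages, what remains is a synchronous code which, after padding, has length $(h+1)n$. Its sum rate is at least
$$\frac h{h+1}(1-\Delta)C\ge(1-2\Delta)C.$$
By (∗), the exponent is at most $4(h+1)\kappa\Delta^2$. Both bounds are $O(\Delta)$, uniformly in $K$.

*Achievability.* The exponent (1) suffices here. The mechanism is the one behind the linear decay of trellis code exponents near capacity [12].

Take $K=\lceil2/\Delta\rceil$ and $d=\lfloor n/2\rfloor$. The nominal rates are at most $(1-\Delta/2)R_i^*$, and every chain has $\beta_1+\beta_2\to1$. Use (7) with $\rho=\Delta C/(2c_0)$, and write
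$$r(\Gamma)=\beta_1R_1+\beta_2R_2+\beta_{12}(R_1+R_2).$$
The coefficient of $\beta_{12}$ in (7) is then nonnegative. So the exponent is at least
$$\frac{\Delta C}{2c_0}\Big(\min_{i=1,2}(I_i-R_i^*)-\frac{\Delta C}2\Big)=\Omega(\Delta).$$

*Random channels.* Write $W(z|a)=\xi_{a,z}/\sum_{z'}\xi_{a,z'}$, with independent standard exponential variables $\xi_{a,z}$. This channel is almost surely positive.

Let $\varphi(t)=t\log t$. By the uniform law of large numbers, the mutual information under an input law $\mu$ on $\mathcal X\times\mathcal Y$ converges, uniformly in $\mu$, to
$$\mathbb E\varphi(\xi)-\mathbb E\varphi\Big(\sum_a\mu(a)\xi_a\Big).$$
This function is symmetric and strictly concave. Its unique maximizer is the uniform law, which is a product law. So, with probability tending to 1, every pair $P,Q$ attaining $C$ has both supports of size at least two.

For independent inputs, $I_1+I_2-I_{12}=I(X;Y|Z)$. If this vanished for such a pair, some $2\times2$ minor of a matrix $W(z|\cdot,\cdot)$ would vanish. That event has probability zero. ∎

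### Proof of Proposition 6

Take $P,Q$ uniform. For $V$ with these marginals, let $V^\zeta$ be the law of $Z-X-Y$, and let $P_\zeta$ be the noise law. Then
$$D(V\|\Pi)\ge D(V^\zeta\|P_\zeta),\qquad I_V^i\ge\log|G|-H(V^\zeta)\quad\text{for each }i.$$
Recall that $E_r(t)=\min_\nu\{D(\nu\|P_\zeta)+|\log|G|-H(\nu)-t|^+\}$. Convexity now gives $E_{\rm CFK}(\Gamma)\ge\lambda E_r(r(\Gamma)/\lambda)$ in the limit.

Conversely, reveal all messages outside $\Gamma$. What remains is a single-user code of length $(\lambda+o(1))n$ with $2^{nr(\Gamma)}$ messages. The sphere-packing bound [8] limits its exponent to $\lambda E_{sp}(r(\Gamma)/\lambda)$.

If the lower bound is below $E_r(R_{cr})$, then a minimizing chain has $r(\Gamma)/\lambda>R_{cr}$, because $\lambda\ge1$. At such rates $E_r=E_{sp}$, so the two bounds coincide. ∎

The reliability function of a general asynchronous channel at intermediate rates remains open.

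## References

1. I. Csiszár, L. Farkas, T. Kói, *Error exponents for asynchronous multiple access channels. Controlled asynchronism may outperform synchronism*, arXiv:1907.05139.
2. L. Farkas, *Trellis code error exponent from results for asynchronous multiple access channels*, arXiv:2012.09705.
3. Y.-S. Liu, B. L. Hughes, *A new universal random coding bound for the multiple-access channel*, IEEE Trans. Inf. Theory 42 (1996).
4. A. Nazari, A. Anastasopoulos, S. S. Pradhan, *Error exponent for multiple-access channels: lower bounds*, arXiv:1010.1303.
5. E. Haim, Y. Kochman, U. Erez, *Distributed structure: joint expurgation for the multiple-access channel*, arXiv:1207.1345.
6. J. L. Massey, P. Mathys, *The collision channel without feedback*, IEEE Trans. Inf. Theory 31 (1985).
7. I. Csiszár, J. Körner, *Graph decomposition: a new key to coding theorems*, IEEE Trans. Inf. Theory 27 (1981).
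8. C. E. Shannon, R. G. Gallager, E. R. Berlekamp, *Lower bounds to error probability for coding on discrete memoryless channels I, II*, Information and Control 10 (1967).
9. A. Montanari, *Estimating random variables from random sparse observations*, European Trans. Telecommunications 19 (2008); P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
10. G. Dueck, *The strong converse of the coding theorem for the multiple-access channel*, J. Combin. Inform. System Sci. 6 (1981); R. Ahlswede, *An elementary proof of the strong converse theorem for the multiple-access channel*, ibid. 7 (1982).
11. E. A. Haroutunian, *Lower bound for the error probability of multiple-access channels*, Problems of Information Transmission 11 (1975).
12. G. D. Forney, Jr., *Convolutional codes II. Maximum-likelihood decoding*, Information and Control 25 (1974).
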